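\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\La}{\Lambda}
\newcommand{\Nov}{\widehat\Lambda_\xi}
\newcommand{\Al}{\mathcal A}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Novikov homology and reduction modulo primes]
{Twisted Novikov homology of 3-manifolds and reduction modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact connected 3-manifold with $\chi(M)=0$, and let $\rho$
be a representation of $\pi_1(M)$ over a factorial ring. A.~V.~Pajitnov
proved that the $\rho$-twisted Novikov homology of $M$ in a class $\xi$
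vanishes exactly when the twisted Alexander polynomial is $\xi$-monic, so
that these classes form an open polyhedral conical subset.

We give a short proof in the same generality. If the polynomial is
$\xi$-monic, then the first cohomology vanishes modulo every prime of a
localized Laurent polynomial ring, and the second cohomology is therefore
torsion-free of rank zero. The proof needs no handle decomposition and no
presentation independence of the polynomials, and it treats manifolds with
and without boundary together.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $M$ be a finite connected CW complex with fundamental group $G$. To a
class in $H^1(M,\RR)$ one associates its Novikov homology \cite{No}. When
$M$ is a closed manifold, this homology obstructs the existence of a
closed 1-form without zeros in the class. A finer obstruction, the
\emph{twisted Novikov homology} $\widehat H_*(M,\rho_\pi,\xi)$, was
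introduced by H.~Goda and A.~V.~Pajitnov \cite{GP} and extended in
\cite{Pa}. It depends on the following data:
\begin{itemize}
\item a factorial ring $R$ and a right representation (that is, an
anti-homomorphism) $\rho:G\to GL_R(V)$, where $V=R^n$;
\item an epimorphism $\pi:G\to H$ onto a finitely generated free abelian
group;
\item a non-zero homomorphism $\xi:H\to\RR$.
\end{itemize}
Put $\La=R[H]$. The first two items also give M.~Wada's \emph{twisted
Alexander polynomial} $\Delta$ \cite{Wada}, an element of the fraction
field of $\La$. Both constructions are recalled below.

\begin{defi}\label{d:main}
The class $\xi$ is \emph{$(\rho,\pi)$-acyclic} if
$\widehat H_*(M,\rho_\pi,\xi)=0$.

A non-zero element $\sum a_hh$ of $\La$ is \emph{$\xi$-monic} if the
maximum of $\xi$ on its support is attained at a single point $h$, and
$a_h$ is a unit of $R$. A quotient of two such elements is called
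$\xi$-monic as well.

An \emph{open polyhedral cone} in $\Hom(H,\RR)$ is a set given by finitely
many inequalities $\xi(h)>0$ with $h\in H\setminus\{1\}$. The \emph{open
polyhedral conical subsets} are the finite disjoint unions of such cones,
the empty set, and $\Hom(H,\RR)\setminus\{0\}$.
\end{defi}

Our purpose is to give a simpler proof of the main result of \cite{Pa}.

\begin{theo}[Pajitnov]\label{t:main}
Let $M$ be a compact connected 3-manifold with $\chi(M)=0$, possibly
non-orientable and possibly with boundary. For all $\rho$ and $\pi$:
\begin{enumerate}
\item the $(\rho,\pi)$-acyclic classes form an open polyhedral conical
subset of $\Hom(H,\RR)$;
\item this subset depends only on $\Delta$: it consists of the non-zero
classes $\xi$ for which $\Delta$ is $\xi$-monic.
\end{enumerate}
\end{theo}

For $H=H_1(M)/\mathrm{Tors}$ this is Theorem 1.6 of \cite{Pa}. We also
prove the more detailed criterion \cite[Theorem 5.5]{Pa}, which is
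Theorem~\ref{t:crit} below. The cones of the theorem contain the fibred
cones of W.~Thurston \cite{Th}. For later work on detecting the latter by
varying $\rho$, see \cite{FV}, \cite{Si} and \cite{LS}.

Let us locate the difficulty. The first Novikov homology is presented by a
rectangular matrix $B$ of Fox derivatives. It vanishes when the maximal
minors of $B$ \emph{generate the unit ideal} of the Novikov ring. The
polynomial $\Delta$ is $\xi$-monic when these minors are merely
\emph{coprime} in the ring $S$ obtained from $\La$ by inverting the
$\xi$-monic elements. If $R=\ZZ$ and $\xi$ is injective, then $S$ is a
principal ideal domain and the two conditions agree for every finitely
presented group; see \cite[\S3.4]{Pa}, and compare J.-C.~Sikorav
\cite[\S5]{Si}. In general they differ (Remark~\ref{r:scope}), and the
topology of $M$ has to be used.

The proof in \cite{Pa} does this by producing a square matrix. It takes a
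Heegaard splitting if $M$ is closed, and a special Morse function
otherwise, and cancels the ends of the resulting chain complex. The
determinant of the remaining matrix must then be identified with $\Delta$
and with the Fitting invariant. This step uses Wada's theorem on
independence of the presentation, and the homotopy invariance of Fitting
ideals of chain complexes, which is deduced from the Cockcroft--Swan
theorem. The later treatments of related statements by S.~Friedl
\cite[\S2]{Fr} and Sikorav \cite[\S6]{Si} go through the same square
matrix. A special cell structure also underlies C.~McMullen's comparison
of the Alexander ideal with the Alexander polynomial \cite[\S5]{Mc}.

We use coprimality directly, for an arbitrary presentation of $G$. It says
that $B$ has full rank modulo each prime $p$ of $S$, which means that
$H^1(M;S/p)=0$. Hence $H^2(M;S)$ has no torsion. The other cohomology
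modules over $S$ vanish, so $H^2(M;S)$ has rank $n\chi(M)=0$ and vanishes
too. No square matrix is constructed and the presentation is never
changed. Thus the special cell structures, the division into two cases,
the comparison of determinants and both invariance theorems drop out.

Sections \ref{s:nov} and \ref{s:alex} contain the definitions and two
elementary lemmas. These lemmas are standard (compare \cite{Wada},
\cite[\S\S3--4]{Pa}, \cite[\S\S3--4]{Si}), as are the easy direction of
the criterion and the passage from the criterion to cones; we prove them
all. The new step is Proposition~\ref{p:key}. Its model is the classical
fact that $H^2(X;\ZZ)$ and $H_1(X;\ZZ)$ have the same torsion for a finite
complex $X$. The use of duality together with coprime families of
annihilators goes back to R.~C.~Blanchfield \cite{Bl}.

\medskip
\centerline{\bf Notes on the terminology.}
\smallskip

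A factorial ring is a commutative unique factorization domain; it need not
be Noetherian. The rank of a module over a domain is its dimension after
tensoring with the fraction field. The GCD of a family with no non-zero
member is $0$, and a $0\times0$ minor equals $1$. The group $H$ is written
multiplicatively and is non-trivial, since otherwise there is no class
$\xi$. A compact 3-manifold is given an arbitrary finite triangulation.

\section{Twisted Novikov homology}\label{s:nov}

In this section and the next one, $M$ is any finite connected CW complex.

\subsection{The Novikov ring and the localization}

The \emph{Novikov ring} $\Nov$ consists of the formal sums
$\sum_{h\in H}a_hh$, with $a_h\in R$, that have only finitely many
non-zero terms in each region $\xi(h)>c$.

Write the elements of $V$ as rows, so that $\rho(g)v=v\,\bar\rho(g)$ for a
homomorphism $\bar\rho:G\to GL(n,R)$. The formula
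$\psi(g)=\pi(g)\bar\rho(g)$ defines a ring homomorphism
$\psi:\ZZ G\to\Mat(n\times n,\La)$.

\begin{lemm}\label{l:monic}
An element of $\La$ is invertible in $\Nov$ if and only if it is
$\xi$-monic. If $g\in G$ and $\xi(\pi(g))\ne0$, then $\det\psi(1-g)$ is
$\xi$-monic.
\end{lemm}

\begin{proof}
For $0\ne x\in\Nov$ let $x^+\in\La$ be the sum of the terms of $x$ on
which $\xi$ is maximal. As $\La$ is a domain, $(xy)^+=x^+y^+$. So if $x$
is invertible, then $x^+$ is a unit of $\La$, that is, a monomial with
invertible coefficient. Conversely, a $\xi$-monic element of $\La$ is a
unit of $\La$ times $1-y$, with $\xi<0$ on the support of $y$, and
$1+y+y^2+\cdots$ is inverse to $1-y$.

With $t=\pi(g)$ we have $\det\psi(1-g)=1+c_1t+\dots+c_nt^n$, where
$c_i\in R$ and $c_n=\pm\det\bar\rho(g)$. Both extreme coefficients are
units, which gives the second assertion.
\end{proof}

Let $S$ be the localization of $\La$ at its $\xi$-monic elements. It is a
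factorial ring, and
$$\La\subset S\subset\Nov .$$
By the lemma, the units of $S$ are precisely the $\xi$-monic elements of
the fraction field of $\La$, and the two meanings of ``$\xi$-monic'' agree
on $\La$.

\subsection{Twisted homology and cohomology}

For a commutative $\La$-algebra $K$, let $G$ act on the rows $K^n$ on the
right through $\psi$, and put
$$C_*(M;K)=K^n\otimes_{\ZZ G}C_*(\widetilde M),\qquad
C^*(M;K)=\Hom_K\big(C_*(M;K),K\big),$$
where $C_*(\widetilde M)$ is the cellular chain complex of the universal
covering. These are bounded complexes of finitely generated free
$K$-modules, of Euler characteristic $n\chi(M)$. We denote their homology
by $H_*(M;K)$ and $H^*(M;K)$, leaving $\psi$ out of the notation. Thus
$H^*(M;K)$ is the cohomology with local coefficients in the columns $K^n$,
on which $G$ acts on the left. By definition,
$$\widehat H_*(M,\rho_\pi,\xi)=H_*(M;\Nov).$$

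\section{Twisted Alexander polynomials}\label{s:alex}

We recall the two polynomials that enter the criterion, and express them
and the homology in degree one through a single matrix.

\subsection{Definitions}

Fix any finite presentation $(g_1,\dots,g_s\mid h_1,\dots,h_l)$ of $G$,
and put $r=n(s-1)$. Let $\Al$ be the $nl\times ns$ matrix with blocks
$\psi(\partial h_i/\partial g_j)$, and let $U$ be the $ns\times n$ matrix
with blocks $U_j=\psi(1-g_j)$. By Fox calculus \cite[Ch.~9]{BZ},
$\Al U=0$, and the twisted chain complex of the presentation 2-complex is
\begin{equation}\label{f:fox}
K^{nl}\xrightarrow{\ \cdot\Al\ }K^{ns}\xrightarrow{\ \cdot U\ }K^n .
\end{equation}
Both $M$ and this 2-complex become a $K(G,1)$ after attaching cells of
dimension at least three. Therefore \eqref{f:fox} and its dual compute
$H_i(M;K)$ and $H^i(M;K)$ for $i\le1$.

\begin{defi}
The \emph{Fitting invariant} $A=A(G,\rho_\pi)\in\La$ is the GCD of the
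$r\times r$ minors of $\Al$. Let $B_j$ be the $nl\times r$ matrix obtained
by deleting the $j$-th block column of $\Al$, and let $Q_j\in\La$ be the
GCD of its $r\times r$ minors. The \emph{twisted Alexander polynomial} is
$$\Delta=\Delta_{G,\bar\rho}=Q_j/\det U_j,$$
where $j$ is any index with $\det U_j\ne0$. These elements are taken up to
units of $\La$.
\end{defi}

As Wada observed, the index $j$ does not matter. Indeed, for $i\ne j$,
multiply the block column of $B_j$ belonging to $g_i$ on the right by
$U_i$. Since $\Al U=0$, column operations turn it into the deleted block
column multiplied by $-U_j$. Taking minors, we get
$Q_j\det U_i=Q_i\det U_j$ up to a unit. We shall not need the fact that
$A$ and $\Delta$ are independent of the presentation.

\subsection{Relation with the homology in degree one}

Since $\xi\circ\pi\ne0$, we can number the generators so that
$\xi(\pi(g_1))\ne0$. Put $B=B_1$ and $Q=Q_1$.

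\begin{lemm}\label{l:fox}
The elements $A$, $\Delta$ and $Q$ agree up to units of $S$. For every
commutative $S$-algebra $K$ we have $H^0(M;K)=0$ and
$$H_1(M;K)\cong K^r/K^{nl}B,\qquad
H^1(M;K)\cong\{y\in K^r\mid By=0\}.$$
\end{lemm}

\begin{proof}
Let $T$ be the identity matrix of size $ns$ with its first block column
replaced by $U$. By Lemma~\ref{l:monic}, $\det T=\det U_1$ is a unit of
$S$. We have
$$\Al T=\begin{pmatrix}0&B\end{pmatrix},\qquad
T^{-1}U=\begin{pmatrix}I_n\\0\end{pmatrix}.$$
So \eqref{f:fox} is isomorphic to the direct sum of
$\cdot B:K^{nl}\to K^r$ in degrees $2,1$ and the identity of $K^n$ in
degrees $1,0$. This gives the homology and the cohomology. As $T$ is
invertible, the $r\times r$ minors of $\Al$ and of $B$ generate the same
ideal of $S$. Localization preserves GCDs, so $A$ and $Q=\Delta\det U_1$
agree up to a unit of $S$.
\end{proof}

\section{Three-dimensional manifolds}\label{s:three}

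From now on $M$ is a compact connected 3-manifold with $\chi(M)=0$. We
first prove the vanishing criterion, and then read off the cones.

\subsection{The vanishing criterion}

We use Poincar\'e--Lefschetz duality in the top degree
\cite[Ch.~2]{Wall}: if $w:G\to\{\pm1\}$ is the orientation character and
$E$ is a left $\ZZ G$-module, then the third cohomology of $M$ with
coefficients in $E$ is isomorphic to the zeroth homology of
$(M,\partial M)$ with coefficients in $E$ twisted by $w$. The latter is a
quotient of the coinvariants of the twisted module, hence a quotient of
$E/(1-g)E$ for every $g$ with $w(g)=1$.

\begin{prop}\label{p:key}
If $Q$ is a unit of $S$, then $H^*(M;S)=0$.
\end{prop}

\begin{proof}
We have $H^0(M;S)=0$ by Lemma~\ref{l:fox}. By duality $H^3(M;S)=0$,
because $w(g_1^2)=1$ and $\psi(1-g_1^2)$ is invertible over $S$ by
Lemma~\ref{l:monic}.

Let $p$ be zero or a prime element of $S$. The GCD of the $r\times r$
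minors of $B$ is a unit, so one of these minors is non-zero in the domain
$S/p$. Thus $By=0$ has only the zero solution over $S/p$, and
Lemma~\ref{l:fox} gives
$$H^1(M;S/p)=0 .$$
For $p=0$ this says that $H^1(M;S)=0$. For $p$ prime, the coefficient
sequence $0\to S\xrightarrow{p}S\to S/p\to0$ yields an exact sequence
$$0=H^1(M;S/p)\longrightarrow H^2(M;S)\xrightarrow{\ p\ }H^2(M;S).$$
Every non-zero element of $S$ is a unit times a product of primes, so
$H^2(M;S)$ is torsion-free. All the other cohomology modules vanish, so
its rank is $n\chi(M)=0$. Hence $H^2(M;S)=0$.
\end{proof}

\begin{theo}\label{t:crit}
For all $\rho$, $\pi$ and every non-zero $\xi:H\to\RR$, the following are
equivalent:
\begin{enumerate}
\item $\widehat H_i(M,\rho_\pi,\xi)=0$ for all $i$;
\item $\widehat H_1(M,\rho_\pi,\xi)=0$;
\item $A(G,\rho_\pi)$ is $\xi$-monic;
\item $\Delta_{G,\bar\rho}$ is $\xi$-monic.
\end{enumerate}
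\end{theo}

\begin{proof}
By Lemma~\ref{l:fox}, each of (3) and (4) says that $Q$ is a unit of $S$.
Clearly (1) implies (2).

Assume (2). By Lemma~\ref{l:fox} there is a matrix $Y$ over $\Nov$ with
$YB=I_r$. The Cauchy--Binet formula expresses $1$ as a $\Nov$-linear
combination of the $r\times r$ minors of $B$, all of which are divisible
by $Q$. So $Q$ is invertible in $\Nov$, and hence in $S$ by
Lemma~\ref{l:monic}.

Assume that $Q$ is a unit of $S$. By Proposition~\ref{p:key}, $C^*(M;S)$
is a bounded acyclic complex of finitely generated free modules, so it is
contractible. Then its dual $C_*(M;S)$ is contractible, and so is
$C_*(M;\Nov)=\Nov\otimes_SC_*(M;S)$. This proves (1).
\end{proof}

\subsection{The acyclicity cones}

\begin{proof}[Proof of Theorem \ref{t:main}]
The second assertion is contained in Theorem~\ref{t:crit}. For the first,
write $A=\sum_{h\in P}a_hh$, where $P$ is the support of $A$; this
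polynomial does not depend on $\xi$. By Theorem~\ref{t:crit}, the set of
acyclic classes is the disjoint union of the sets
$$\Gamma_h=\{\xi\ne0\mid \xi(h)>\xi(h')
\text{ for all }h'\in P\setminus\{h\}\},$$
taken over those $h\in P$ for which $a_h$ is a unit of $R$. If $P$ has at
most one element, this union is empty or equals
$\Hom(H,\RR)\setminus\{0\}$. Otherwise each $\Gamma_h$ is an open
polyhedral cone.
\end{proof}

The two closing remarks are not used in the proof.

\begin{rema}\label{r:scope}
We used only that $M$ is a finite connected complex with $\chi(M)=0$ and
$H^i(M;S)=0$ for $i\ge3$. Both theorems therefore hold, when $\chi(M)=0$,
for finite 2-complexes and for finite Poincar\'e pairs $(M,\partial M)$ of
formal dimension three.

Some hypothesis is needed. Let $G$ be the product of the free groups on
$a,b$ and on $c,d$, presented by the four commutators. Let $\pi$ be the
abelianization and $\rho$ the trivial representation on $\ZZ$, and let
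$\xi$ be $1$ on $a$ and $0$ on $b,c,d$. Deleting the column of $a$, one
finds $Q=a-1$, so $\Delta=1$. However, the first Novikov homology is
$\Nov/(1-c,1-d)\ne0$.
\end{rema}

\begin{rema}\label{r:field}
Let $R$ be a field and $A\ne0$. Then a non-zero $\xi$ fails to be acyclic
exactly when its maximum on $P$ is attained at least twice. These classes
are \emph{contained} in finitely many integral hyperplanes, so the acyclic
classes form an open dense set. This is the property used in
\cite[\S5.3]{Pa}.

A supplementary clause of \cite[Theorem 5.7]{Pa} states that the
non-acyclic classes fill out a union of hyperplanes, and this can fail.
Take the exterior of the link $6^3_1$ and the trivial representation of
rank one. For suitable orientations, $\Delta=xy+yz+zx-x-y-z$
\cite[Appendix C]{Ro}. The classes $(u,u,v)$ with $0<u<v$ are not acyclic.
They form an open part of a plane, so a finite union of planes containing
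them contains that whole plane. But the class $(2,2,1)$ lies in this plane
and is acyclic.
\end{rema}

\end{document}
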